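\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ra}{\longrightarrow}
\newcommand{\A}{\Lambda}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\Aus}{{\rm \bf Aus}}
\newcommand{\Ddef}{D^b_{\rm defect}}
\newcommand{\Dsg}{D^b_{sg}}

\begin{document}
\title{From CM-bounded to CM-free, and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kong and Zhang proved that the relative Auslander algebra of a CM-finite algebra is CM-free, and that its singularity category is the Gorenstein defect category of the original algebra. We weaken the hypothesis in two ways. First, a bound on the lengths of the indecomposable Gorenstein-projective modules suffices: we prove the first Brauer--Thrall theorem for all subcategories closed under extensions and direct summands, which solves a problem of X.-W. Chen. Second, both conclusions hold for suitable Gorenstein-projective generators over a class of algebras which contains the CM-finite algebras and all Gorenstein algebras of self-injective dimension at most two. An algebra of dimension seven shows that neither conclusion extends to all Artin algebras.
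\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{} Gorenstein-projective modules go back to M. Auslander and M. Bridger [AB]. Let $\A$ be an Artin algebra and $\GP(\A)$ the category of finitely generated Gorenstein-projective $\A$-modules. One calls $\A$ {\it CM-free} if all these modules are projective, and {\it CM-finite} if $\GP(\A)=\add E$ for some module $E$. In the latter case, taking $E$ basic, $\Aus(\A)=(\End_\A E)^{op}$ is {\it the relative Auslander algebra}. F. Kong and P. Zhang [KZ, Theorem 4.5, Corollary 6.10] proved that $\Aus(\A)$ is CM-free, and that there is a triangle-equivalence
$$\Ddef(\A)\cong \Dsg(\Aus(\A))$$
between the Gorenstein defect category of $\A$ ([BJO]) and the singularity category of $\Aus(\A)$. In [ABHV] the CM-freeness was extended, under a hypothesis on $\A$, to the category of finitely presented functors on $\GP(\A)$. That category is the module category of an Artin algebra only when $\A$ is CM-finite. Here we ask how far the hypothesis can be weakened while staying among Artin algebras.

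\subsection{} Call $\A$ {\it CM-bounded} if the indecomposable modules in $\GP(\A)$ have bounded length. X.-W. Chen [C, Problem E] asked whether such an algebra is CM-finite. Problems A, B and C of the same list were recently answered negatively by K. Kimura, Y. Mifune, Y. Otake and R. Takahashi [KMOT].

Problem E has a positive answer for Gorenstein algebras; see [B2] and, for a graded refinement, [BL]. More generally, Brauer--Thrall theorems are known for functorially finite resolving subcategories (M. Krebs [Kr]), for constructible subcategories (K. Schlegel [Sch]), and for extriangulated length categories of finite type (L. Wang and J. Wei [WW]). Each of these results assumes some finiteness property of the category. In general $\GP(\A)$ is not even contravariantly finite.

We show that closure under self-extensions and direct summands is enough. Such a subcategory of $\A$-mod is of finite type as soon as it is of bounded type, and it also satisfies the inductive step of the second Brauer--Thrall conjecture, due to S. O. Smal\o\ [Sm] for $\A$-mod itself (Theorem \ref{BT}). Hence {\it every CM-bounded Artin algebra is CM-finite}, and the theorem of Kong and Zhang holds for CM-bounded algebras (Corollary \ref{bounded}).

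\subsection{} If $\A$ is not CM-finite, the natural substitute for $\Aus(\A)$ is $\Gamma=(\End_\A E)^{op}$ for a well-chosen Gorenstein-projective generator $E$. Assume that $\GP(\A)$ is contravariantly finite, and that only finitely many indecomposable modules occur in the minimal $\GP(\A)$-approximation of a second syzygy which is shorter than they are. We prove that every Gorenstein-projective module then lies in $\add E$ for some $E$ such that
$$\Gamma \ \mbox{ is CM-free} \qquad \mbox{and} \qquad \Ddef(\A)\cong\Dsg(\Gamma)$$
(Theorem \ref{main}). All CM-finite algebras satisfy the assumption, so this contains both results quoted from [KZ]. So do all Gorenstein algebras of self-injective dimension at most two, whatever their CM type, and for them $\Gamma$ has finite global dimension.

The closest earlier result is O. Iyama's construction of endomorphism algebras of finite global dimension from chains of submodules ([I1], [I2]). It applies inside $\GP(\A)$ when this category is closed under submodules, which means self-injective dimension at most one. Our induction on submodules is modelled on his.

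\subsection{} One would like to drop all hypotheses on $\A$. This is impossible. Over every field there is an algebra $\A$ of dimension $7$ such that $(\End_\A E)^{op}$ is CM-infinite for each Gorenstein-projective generator $E$, and $\Ddef(\A)$ is not the singularity category of any Artin algebra (Theorem \ref{counter}). We do not decide whether contravariant finiteness alone is sufficient.

\subsection{} Section 2 collects the known facts that we use. Section 3 treats rigid modules, and Section 4 deduces Theorem \ref{BT}. Theorems \ref{main} and \ref{counter} are proved in Sections 5 and 6, and Section 7 records what is left open.

\section{\bf Preliminaries and notations}

\subsection{Modules and lengths} Throughout, $\A$ is an Artin algebra over a commutative artinian ring $R$, and $\ell$ is the length over $R$. Modules are finitely generated left modules unless stated otherwise, and are counted up to isomorphism. Subcategories are full and closed under isomorphisms. We write $\sHom$ for $\Hom$ modulo the maps which factor through a projective module. A {\it second syzygy} is the kernel of a map between projective modules.

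\begin{lem}[Harada--Sai; {[ARS, VI.1]}] \label{HS} Any composite of $2^b-1$ non-isomorphisms between indecomposable modules of length at most $b$ is zero.
\end{lem}

Let $S$ be indecomposable, and let $S\to S'$ be a left almost split map with cokernel $S''$. The image of $\Hom_\A(S',Y)\to\Hom_\A(S,Y)$ consists of the maps which are not split monomorphisms. Therefore
\begin{equation}\label{mult}
\mu_S(Y):=\ell\Hom_\A(S,Y)-\ell\Hom_\A(S',Y)+\ell\Hom_\A(S'',Y)
\end{equation}
is the multiplicity of $S$ as a summand of $Y$, times $\ell(\End_\A S/\rad \End_\A S)$. In particular $Y$ is determined by the function $\ell\Hom_\A(-,Y)$, as observed by Auslander.

\subsection{Gorenstein-projective modules} For a module $E$, let $\mathcal G(E)$ consist of the images of the differentials in those exact complexes over $\add E$ which remain exact under $\Hom_\A(E,-)$ and $\Hom_\A(-,E)$. Then $\GP(\A)=\mathcal G(\A)$. This category is closed under extensions, direct summands and kernels of epimorphisms. Each $G\in\GP(\A)$ satisfies $\Ext^1_\A(G,\A)=0$, embeds in a projective module with cokernel in $\GP(\A)$, and is projective if it has finite projective dimension. See [EJ, Chapter 10].

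As in [KZ], $\A$ is {\it CM-contravariantly finite} if each module $K$ has a right $\GP(\A)$-approximation. The minimal one is denoted by $G_K\to K$; it is surjective. CM-finite algebras and Gorenstein algebras are CM-contravariantly finite.

\begin{lem}[{[AR, Lemma 1.3, Proposition 3.8]}] \label{AR} Let $\A$ be CM-contravariantly finite.

$(i)$ The kernel $W$ of $G_K\to K$ satisfies $\Ext^1_\A(G,W)=0$ for all $G\in\GP(\A)$.

$(ii)$ Each $G\in \GP(\A)$ is a direct summand of a module having a finite filtration with factors of the form $G_S$, $S$ simple.
\end{lem}

\subsection{Generators} Let $E$ be a {\it generator}, that is, $\A\in\add E$, and put $\Gamma=(\End_\A E)^{op}$. The projective $\Gamma$-modules are the modules $\Hom_\A(E,E')$ with $E'\in \add E$. The functor
$$\pi=\Hom_\Gamma(\Hom_\A(E,\A),-):\ \Gamma\mbox{-mod}\ra\A\mbox{-mod}$$
is exact and has $\Hom_\A(E,-)$ as a fully faithful right adjoint. It identifies $\A$-mod with the Serre quotient $\Gamma\mbox{-mod}/\Ker\pi$.

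\begin{lem}[{[KZ, Corollary 4.1, Theorem 4.3]}] \label{KZ} The functor $\Hom_\A(E,-)$ restricts to an equivalence $\mathcal G(E)\cong\GP(\Gamma)$. If $E\in\GP(\A)$, then $\mathcal G(E)\subseteq\GP(\A)$.
\end{lem}

\subsection{Singularity categories and Gorenstein defect categories} Let $D^b(\A)$ be the bounded derived category of $\A$-mod. Its Verdier quotient by the perfect complexes is $\Dsg(\A)$. By [KZ, Lemma 6.1],
\begin{equation}\label{defect}
\Ddef(\A)\cong D^b(\A)/\langle\GP(\A)\rangle,
\end{equation}
where $\langle\GP(\A)\rangle$ is the triangulated subcategory generated by $\GP(\A)$. This quotient is zero exactly when $\A$ is Gorenstein ([BJO]).

\section{\bf Rigid modules over Artin algebras}

Throughout this section $\Gamma$ is an Artin $R$-algebra. A module $M$ is {\it rigid} if $\Ext^1_\Gamma(M,M)=0$.

\begin{thm}\label{rigid} For each $d\geq 1$ there are only finitely many rigid $\Gamma$-modules of length $d$.
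\end{thm}

Over an algebraically closed field this is a classical consequence of Voigt's lemma (see [Ga]). F. Eisele [Ei] proved an analogue for lattices over orders. As $R$ need not contain a field, we give a proof. The parameter space below is a simple form of the Greenberg transform [Gr].

\subsection{} We first change the base ring. Decomposing $R$, we may assume that it is local, with maximal ideal $\m$ and residue field $k$. By [EGA, $0_{\rm III}$, 10.3.1] there is a flat local noetherian $R$-algebra $R'$ whose maximal ideal is $\m R'$ and whose residue field is an algebraic closure of $k$. The ring $R'$ is artinian. The functor $-\otimes_RR'$ preserves lengths and commutes with $\Hom$ and $\Ext^1$. So it preserves rigidity, and by \eqref{mult} it sends non-isomorphic modules to non-isomorphic ones. Thus we may assume that $k$ is algebraically closed.

Next we replace $R$ by a coefficient ring ([Ma, \S\S28--29]), which does not change lengths. Now either $R=k$, or $\m=pR$ and $p^eR=0$, where $p=\operatorname{char}k>0$.

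\begin{lem}\label{param} There are a polynomial ring $T=R[t_1,\dots,t_n]$ and a finitely generated $\Gamma\otimes_RT$-module $\mathcal M_0$ with the following properties. For an $R$-algebra map $T\to R$, the $\Gamma$-module $\mathcal M_0\otimes_TR$ depends only on the induced point $a\in k^n$; denote it by $M_a$. Every $\Gamma$-module of length $d$ is isomorphic to some $M_a$.
\end{lem}

\begin{proof} If $R=k$, put $e=1$ and $\varphi(v_0)=v_0$. Otherwise put
$$\varphi(v_0,\dots,v_{e-1})=\sum_{j=0}^{e-1}p^jv_j^{\,p^{e-1}}.$$
The map $\varphi:R^e\to R$ is onto, since $k$ is perfect. Its value depends only on the residues of the $v_j$, since $u\equiv v \pmod p$ implies $u^{p^{e-1}}\equiv v^{p^{e-1}}\pmod{p^e}$.

A module of length $d$ is the cokernel of a map $\Gamma^{m}\to\Gamma^d$, where $m=d\,\ell(\Gamma)$. Let $h_1,\dots,h_c$ generate $\Hom_\Gamma(\Gamma^m,\Gamma^d)$ over $R$. Take $n=ce$ variables $t_{ij}$, and let $\mathcal M_0$ be the cokernel of $\sum_i\varphi(t_{i0},\dots,t_{i,e-1})h_i$.
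\end{proof}

\subsection{Proof of Theorem \ref{rigid}} Suppose that $I\subseteq k^n$ is an infinite set such that the $M_a$, $a\in I$, are rigid, of length $d$ and pairwise non-isomorphic. Let $Z$ be minimal among the Zariski closed sets which contain infinitely many points of $I$, and replace $I$ by $I\cap Z$. Then $Z$ is irreducible, and each non-empty open subset of $Z$ contains all but finitely many points of $I$.

\vskip5pt

Step 1. Choose a non-empty smooth affine open set $U\subseteq Z$ whose coordinate ring has the form
$$\overline B=k[u_1,\dots,u_{r+g}]/(\overline f_1,\dots,\overline f_g),$$
with $\det(\partial \overline f_i/\partial u_{r+j})$ invertible in $\overline B$. Lift each $\overline f_i$ to $f_i\in R[u_1,\dots,u_{r+g}]$ and put $B=R[u_1,\dots,u_{r+g}]/(f_1,\dots,f_g)$. Since $\m$ is nilpotent, $B$ is \'etale over $R[u_1,\dots,u_r]$. Hence each point $a\in U$ lifts to an $R$-algebra map $s_a:B\to R$. Lift the restriction map $k[t_1,\dots,t_n]\to\overline B$ to $T\to B$, and put $\mathcal M=\mathcal M_0\otimes_TB$. By Lemma \ref{param}, $\mathcal M\otimes_{B,s_a}R\cong M_a$.

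\vskip5pt

Step 2. The finitely many non-zero $\overline B$-modules $\m^j\mathcal M/\m^{j+1}\mathcal M$ are finitely generated, so they are locally free on a non-empty open subset of $U$. Fix $a\in I$ in this subset, with maximal ideal $\n\subset B$. Put $M=M_a$ and $z_i=u_i-s_a(u_i)$ for $1\le i\le r$. By \'etaleness, the $z_i$ generate the kernel of $s_a:B_\n\to R$, and they reduce to a regular system of parameters of $\overline B_\n$. The module $\mathcal M_\n$ is filtered by free $\overline B_\n$-modules, so $z_1,\dots,z_r$ is a regular sequence on it. Putting $L_i=\mathcal M_\n/(z_1,\dots,z_i)\mathcal M_\n$, we get $L_r\cong M$ and exact sequences
$$0\ra L_{i-1}\stackrel{z_i}\ra L_{i-1}\ra L_i\ra0 .$$

Step 3. Each $\Ext^1_\Gamma(M,L_i)$ is a finitely generated $B_\n$-module. If it vanishes and $i\geq 1$, then $z_i$ acts surjectively on $\Ext^1_\Gamma(M,L_{i-1})$, which vanishes by Nakayama's lemma. As $M$ is rigid, all these groups are zero. So the isomorphism $M\to L_r$ lifts to a map $M\to L_0=\mathcal M_\n$, and its image generates $\mathcal M_\n$ over $B_\n$, again by Nakayama's lemma.

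Clearing a denominator, we obtain a $\Gamma$-map $\gamma:M\to\mathcal M$ such that $\mathcal M/B\gamma(M)$ vanishes on an open neighbourhood of $a$. This neighbourhood contains a point $a'\in I$ different from $a$. The composite $M\to\mathcal M\to M_{a'}$ is onto, and both ends have length $d$. Hence $M_a\cong M_{a'}$, a contradiction. \qed

\section{\bf Relative Auslander algebras of CM-bounded algebras}

Throughout this section $\mathcal X$ is a subcategory of $\A$-mod which is closed under direct summands and under {\it self-extensions}: if $0\to X\to Y\to X\to 0$ is exact and $X\in\mathcal X$, then $Y\in\mathcal X$.

\begin{thm}\label{BT} If $\mathcal X$ contains infinitely many indecomposable modules of length $d$ for one value of $d$, then it does so for infinitely many values of $d$.

In particular, if the indecomposable modules in $\mathcal X$ have bounded length, then there are only finitely many of them.
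\end{thm}

\subsection{} In place of almost split sequences in $\mathcal X$, we use self-extensions whose middle terms avoid a prescribed finite set.

\begin{lem}\label{avoid} Let $\mathcal S$ be a finite set of indecomposable $\A$-modules and let $b\geq1$. For all but finitely many indecomposable $\A$-modules $X$ of length at most $b$, there is a non-split exact sequence $0\to X\to Y\to X\to0$ such that no direct summand of $Y$ lies in $\mathcal S$.
\end{lem}

\begin{proof} With the notation of \eqref{mult}, put
$$E=\A\oplus\bigoplus_{S\in\mathcal S}(S\oplus S'\oplus S''),\qquad \Gamma=(\End_\A E)^{op},\qquad H=\Hom_\A(E,-).$$
The functor $H$ is fully faithful, and $\ell(HX)\le b\,\ell(E)$. By Theorem \ref{rigid}, after discarding finitely many $X$ we may assume that $HX$ is not rigid and that $X\notin\mathcal S$. Choose a non-split sequence $0\to HX\to L\to HX\to0$. Applying $\pi$ gives an exact sequence $\xi:0\to X\to Y\to X\to 0$ with $Y=\pi L$. The unit of the adjunction gives a commutative diagram with exact rows
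$$\begin{array}{ccccccccc}
0&\ra&HX&\ra&L&\ra&HX&\ra&0\\
&&\|&&\downarrow&&\|\\
0&\ra&HX&\ra&HY&\ra&HX.
\end{array}$$
Thus $HY\to HX$ is onto and $L\cong HY$. So $H\xi$ is a non-split short exact sequence, and $\xi$ does not split. For $S\in\mathcal S$ the modules $S,S',S''$ lie in $\add E$, whence $\mu_S(Y)=2\mu_S(X)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{BT}} Suppose that there is a largest $b$ such that $\mathcal X$ has infinitely many indecomposable modules of length $b$. Then the set $\mathcal S_0$ of indecomposable $X\in\mathcal X$ with $b<\ell(X)\le 2b$ is finite. Given a finite set $\mathcal S_n$, let $\mathcal S_{n+1}$ be its union with the finite set of exceptions in Lemma \ref{avoid} for $\mathcal S_n$ and $b$. Let $\mathcal X_n$ be the set of indecomposable modules in $\mathcal X$ which have length at most $b$ and are not in $\mathcal S_n$. Each $\mathcal X_n$ is infinite.

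Every $X\in\mathcal X_{n+1}$ has a non-split self-extension $Y$ with no summand in $\mathcal S_n$. The indecomposable summands of $Y$ lie in $\mathcal X$, have length at most $2b$, and are not in $\mathcal S_0$. So they lie in $\mathcal X_n$. As $X\to Y$ does not split, none of its components is an isomorphism.

Put $N=2^b-1$ and take $Y_N\in\mathcal X_N$. Applying the previous paragraph to each indecomposable summand in turn, we get monomorphisms
$$Y_N\ra Y_{N-1}\ra\cdots\ra Y_0,$$
where $Y_n$ is a direct sum of modules in $\mathcal X_n$ and no component of any of the maps is an isomorphism. The composite is injective, and it is zero by Lemma \ref{HS}. This contradiction proves the first assertion. The second follows at once. \qed

\subsection{} Taking $\mathcal X=\GP(\A)$ solves [C, Problem E]. Together with the results of [KZ], or with Theorem \ref{main} below, it gives

\begin{cor}\label{bounded} Let $\A$ be a CM-bounded Artin algebra. Then $\A$ is CM-finite, $\Aus(\A)$ is a CM-free Artin algebra, and $\Ddef(\A)\cong\Dsg(\Aus(\A))$.
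\end{cor}

Theorem \ref{BT} applies equally to every torsion class, every resolving subcategory and every wide subcategory of $\A$-mod.

\section{\bf CM-free endomorphism algebras}

Throughout this section $\A$ is CM-contravariantly finite. Call an indecomposable module $G$ {\it oversized} if it is a direct summand of $G_K$ for some second syzygy $K$ with $\ell(K)<\ell(G)$.

\begin{thm}\label{main} Assume that there are only finitely many oversized $\A$-modules, and let $M\in\GP(\A)$. Then there is a generator $E\in\GP(\A)$ with $M\in\add E$ such that $\Gamma=(\End_\A E)^{op}$ has the following properties.

$(i)$ For each $G\in\GP(\A)$, the $\Gamma$-module $\Hom_\A(E,G)$ has finite projective dimension.

$(ii)$ $\Gamma$ is CM-free.

$(iii)$ There is a triangle-equivalence $\Ddef(\A)\cong\Dsg(\Gamma)$. In particular, $\Gamma$ has finite global dimension if and only if $\A$ is Gorenstein.
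\end{thm}

If $\A$ is CM-finite and $\add M=\GP(\A)$, then $\Gamma$ is Morita equivalent to $\Aus(\A)$, and we recover the two results of [KZ].

\subsection{} We begin with two lemmas. For $b\geq1$, let $\mathcal U_b$ be a set of representatives of the indecomposable Gorenstein-projective modules of length at most $b$.

\begin{lem}\label{level} There are integers $h(X)\geq0$ and non-zero maps $f_X:X\to\A$, for $X\in\mathcal U_b$, with the following property: if $g:Z\to X$ is a non-isomorphism in $\mathcal U_b$ and $f_Xg\neq0$, then $h(Z)<h(X)$. Moreover, $K_X=\Ker f_X$ is a second syzygy.
\end{lem}

\begin{proof} For a non-zero map $f:X\to\A$, let $\delta(f)$ be the largest $n\geq 0$ such that $fg_1\cdots g_n\ne0$ for some composable non-isomorphisms $g_i$ in $\mathcal U_b$. It is finite by Lemma \ref{HS}. Such maps $f$ exist, since $X$ embeds in a projective module. Choose $f_X$ with $\delta(f_X)$ minimal and put $h(X)=\delta(f_X)$. If $g$ is as in the statement, then $h(Z)\le\delta(f_Xg)<\delta(f_X)=h(X)$.

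Choose embeddings $X\subseteq P$ and $P/X\subseteq P'$ with $P,P'$ projective and $P/X\in\GP(\A)$. Since $\Ext^1_\A(P/X,\A)=0$, the map $f_X$ extends to $P$. Then $K_X$ is the kernel of the resulting map $P\to\A\oplus P'$.
\end{proof}

\begin{lem}\label{perp} Suppose that $\Ext^1_\A(G,W)=0$ for all $G\in\GP(\A)$. Then a projective resolution $P_\bullet\to W\to 0$ remains exact under $\Hom_\A(G,-)$ for all $G\in\GP(\A)$.
\end{lem}

\begin{proof} Embed $G$ in a projective module with Gorenstein-projective cokernel. Every map $G\to W$ extends to this projective module, and so lifts to $P_0$. It follows that the kernel $W'$ of $P_0\to W$ satisfies $\Ext^1_\A(G,W')\subseteq\Ext^1_\A(G,P_0)=0$. Now repeat with $W'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}} Step 1. We construct $E$. Let $\mathcal E_0$ be the finite set consisting of the oversized modules and the indecomposable summands of $\A$, of $M$, and of the $G_S$ with $S$ simple. Choose $b$ with $\mathcal E_0\subseteq\mathcal U_b$, and apply Lemma \ref{level}. For $X\in\mathcal U_b$, an indecomposable summand of $G_{K_X}$ either lies in $\mathcal E_0$ or has length at most $\ell(K_X)<\ell(X)$.

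Let $\mathcal E_{n+1}$ be obtained from $\mathcal E_n$ by adding the indecomposable summands of the $G_{K_X}$, $X\in\mathcal E_n$. These sets are finite, and by induction the members of $\mathcal E_{n}\setminus\mathcal E_{n-1}$ have length at most $b-n$. So the sequence stabilizes at a finite set $\mathcal E\subseteq\mathcal U_b$. Put $E=\bigoplus_{X\in\mathcal E}X$ and $H=\Hom_\A(E,-)$. Then $G_{K_X}\in\add E$ for every $X\in\mathcal E$. The simple $\Gamma$-modules are the tops $S_X$ of the projective modules $HX$, $X\in\mathcal E$.

\vskip5pt

Step 2. Let $\mathcal N$ be the class of $\Gamma$-modules $L$ such that $\Ext^i_\Gamma(L,S_Z)=0$ for all $i\gg0$ and all non-projective $Z\in\mathcal E$. We claim that $\mathcal N=\Gamma$-mod. Note that $\mathcal N$ contains the projective modules, and that it contains all three terms of a short exact sequence if it contains two of them.

Fix $X\in\mathcal E$, and let $W$ be the kernel of $G_{K_X}\to K_X$. By Lemmas \ref{AR}$(i)$ and \ref{perp}, $HW$ has a projective resolution with terms in $\add H\A$. Since $\Hom_\Gamma(H\A,S_Z)=0$ for non-projective $Z$, we get $HW\in\mathcal N$. Let $\Delta_X$ be the image of $Hf_X$. The exact sequences
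$$0\to HW\to HG_{K_X}\to HK_X\to0,\qquad 0\to HK_X\to HX\to\Delta_X\to0$$
show that $\Delta_X\in\mathcal N$.

The module $\Delta_X$ is non-zero, so its top is $S_X$. For $Z\in\mathcal E$ we have
$$\Hom_\Gamma(HZ,\rad\Delta_X)\cong\{f_Xg\mid g:Z\to X\mbox{ is not an isomorphism}\}.$$
By Lemma \ref{level}, each composition factor $S_Z$ of $\rad\Delta_X$ therefore has $h(Z)<h(X)$. Induction on $h(X)$ gives $S_X\in\mathcal N$ for all $X\in\mathcal E$, and the claim follows.

\vskip5pt

Step 3. We prove $(i)$. The minimal projective resolution of $HG$ is obtained by applying $H$ to a complex $\cdots\to E_1\to E_0\to G\to0$ with $E_i\in\add E$. This complex is exact because $\A\in\add E$. By Step 2 there is $n\geq1$ such that $E_n$ is a projective $\A$-module. The image $G'$ of $E_n\to E_{n-1}$ is Gorenstein-projective, and $HE_n\to HG'$ is onto. Hence $\sHom(E,G')=0$, and in particular $\sHom(G_S,G')=0$ for all simple modules $S$.

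The functor $\sHom(-,G')$ is half exact on short exact sequences in $\GP(\A)$, since maps from the first term to a projective module extend to the middle term. So Lemma \ref{AR}$(ii)$ gives $\sHom(G',G')=0$. Thus $G'$ is projective, and $HG$ has projective dimension at most $n$.

\vskip5pt

Step 4. By Lemma \ref{KZ}, a Gorenstein-projective $\Gamma$-module has the form $HG$ with $G\in\GP(\A)$. It has finite projective dimension by $(i)$, so it is projective. This proves $(ii)$.

\vskip5pt

Step 5. We prove $(iii)$ by a standard localization argument (compare [KIWY]). The simple modules in $\Ker\pi$ are the $S_Z$ with $Z\in\mathcal E$ non-projective. For such $Z$, choose a presentation $HE'\to HZ\to S_Z\to0$ with $E'\in\add E$. Applying $\pi$ shows that $E'\to Z$ is onto, so its kernel is Gorenstein-projective. By $(i)$, $S_Z$ has finite projective dimension. Consequently the category $\mathcal K\subseteq D^b(\Gamma)$ of complexes with cohomology in $\Ker\pi$ consists of perfect complexes.

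By [Mi, Theorem 3.2], $\pi$ induces a triangle-equivalence $D^b(\Gamma)/\mathcal K\cong D^b(\A)$. Under it the perfect complexes correspond to a triangulated subcategory $\mathcal D$, whose objects are, up to isomorphism, the bounded complexes over $\add E$. Clearly $\mathcal D\subseteq\langle\GP(\A)\rangle$, and $\GP(\A)\subseteq\mathcal D$ by $(i)$. Transitivity of Verdier quotients and \eqref{defect} now give
$$\Dsg(\Gamma)\cong D^b(\A)/\mathcal D=D^b(\A)/\langle\GP(\A)\rangle\cong\Ddef(\A).$$
The last assertion follows by asking when the two ends vanish. \qed

\subsection{} The hypothesis is easy to check in the following cases.

\begin{cor}\label{cases} The conclusions of Theorem \ref{main} hold for an Artin algebra $\A$ in each of the following cases.

$(i)$ $\A$ is CM-bounded.

$(ii)$ $\A$ is CM-contravariantly finite, and only finitely many indecomposable summands of second syzygies are not Gorenstein-projective.

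$(iii)$ $\A$ is Gorenstein of self-injective dimension at most $2$. In this case $\Gamma$ has finite global dimension.
\end{cor}

\begin{proof} In case $(i)$, $\A$ is CM-finite by Theorem \ref{BT}. In case $(ii)$, an oversized module is a summand of $G_{K'}$ for one of the finitely many exceptional summands $K'$; indeed, minimal approximations commute with direct sums, and $G_{K''}=K''$ for $K''\in\GP(\A)$. In case $(iii)$ all second syzygies are Gorenstein-projective, so $(ii)$ applies.
\end{proof}

\section{\bf An algebra with no CM-free endomorphism algebra}

Throughout this section $k$ is any field, and
$$A=k\langle x,y\rangle/(x^2,\,y^2,\,xy+yx),\qquad N=A/Ax,\qquad \A=\begin{pmatrix}A&N\\0&k\end{pmatrix}.$$
Thus $A$ is self-injective and $\dim_k\A=7$. We write $D=\Hom_k(-,k)$.

\begin{thm}\label{counter} $(i)$ For every generator $E\in\GP(\A)$, the algebra $(\End_\A E)^{op}$ is not CM-finite. In particular it is not CM-free.

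$(ii)$ There is no Artin algebra $\Gamma$ with $\Ddef(\A)\cong\Dsg(\Gamma)$.
\end{thm}

\subsection{} A $\A$-module is a triple $(X,V,\phi)$, where $V$ is a vector space and $\phi:N\otimes_kV\to X$ is a map of $A$-modules. We regard $A$-modules as the triples with $V=0$. The indecomposable projective $\A$-modules are $A$ and $Q=(N,k,{\rm id})$, and their radicals are $A$-modules. For an $A$-module $X$ we have $\Hom_\A(X,Q)=\Hom_A(X,N)$ and $\Hom_\A(Q,X)=0$. Call $X$ {\it $x$-free} if it is free over the subalgebra $C=k[x]/(x^2)$.

\begin{lem}\label{xfree} The Gorenstein-projective $\A$-modules are the modules $Q^n\oplus X$ with $X$ an $x$-free $A$-module.
\end{lem}

\begin{proof} Let $P^\bullet$ be a complete projective resolution over $A$ of an $A$-module $X$. It is also one over $C$. Since $N\cong\Hom_C(A,k)$, we have $\Hom_\A(P^\bullet,Q)\cong\Hom_C(P^\bullet,k)$, and this complex is exact if and only if $X$ is $x$-free. So $x$-free modules belong to $\GP(\A)$.

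Conversely, let $X\in\GP(\A)$ have no projective summand. In its minimal complete projective resolution, the images of the differentials lie in the radicals of the terms, so they are $A$-modules. The terms are projective covers of these images, so they are projective $A$-modules. By the first paragraph, $X$ is $x$-free.
\end{proof}

\subsection{Proof of Theorem \ref{counter}$(i)$} For a monic irreducible $p\in k[t]$, put $k_p=k[t]/(p)$. Let $P_p^\bullet$ be the exact complex with all terms $A\otimes_kk_p$ and all differentials given by right multiplication by $y-tx$. The cokernel $M_p$ of a differential has $k_p$-basis $1,x$, with $y\cdot1=tx$. Thus the $M_p$ are $x$-free, indecomposable and pairwise non-isomorphic.

By Lemma \ref{xfree}, $E=Q^n\oplus X$ with $X$ $x$-free, say of dimension $2r$. The operator $x$ on $X$ has a non-zero $r\times r$ minor. The corresponding minor of $y-tx$ is then a non-zero polynomial $\delta(t)$. If $p$ does not divide $\delta$, then $y-tx$ acts on $X\otimes_kk_p$ with square zero and with $k_p$-rank at least $r$. So its kernel equals its image, and the same holds for its transpose.

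Since $Dk_p\cong k_p$ over $k[t]$, the complex $\Hom_A(P_p^\bullet,X)$ has terms $X\otimes_kk_p$ and differentials $y-tx$. Hence it is exact. Let $\lambda\in DA$ take the coefficient of $xy$. Composition with $\lambda$ gives $\Hom_A(X,A)\cong DX$, and $\lambda(az)=-\lambda(za)$ for $a\in A$ and $z\in kx+ky$. So the differentials of $\Hom_A(X,P_p^\bullet)$ are the negatives of the transpose of $y-tx$, and this complex is exact too. Finally, $\Hom_\A(Q,P_p^\bullet)=0$, and $\Hom_\A(P_p^\bullet,Q)$ is exact by the proof of Lemma \ref{xfree}.

Therefore $M_p\in\mathcal G(E)$ for all of the infinitely many $p$ which do not divide $\delta$. Now apply Lemma \ref{KZ}. \qed

\subsection{Proof of Theorem \ref{counter}$(ii)$} Every object of $\Dsg(\Gamma)$ is a shift of a module $L$, and its endomorphism ring is $\varinjlim_i\sHom(\Omega^iL,\Omega^iL)$, where $\Omega$ denotes the syzygy ([KV], [B1]). This is a direct limit of Artin algebras. Hence each endomorphism $\theta$ in $\Dsg(\Gamma)$ satisfies
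\begin{equation}\label{fitting}
\theta^n=\theta^{n+1}\eta\quad\mbox{for some $n\geq1$ and some endomorphism $\eta$.}
\end{equation}
We show that this fails in $\Ddef(\A)$.

Let $O=k[s]_{(s)}$. Sending $(X,V,\phi)$ to the complex $N\otimes_kV\to X$, in degrees $-1$ and $0$, is an exact functor. So is sending an $A$-module $X$ to the unbounded complex with all terms $X\otimes_kO$ and all differentials $x-sy$. Taking total complexes and composing, we get a triangle functor
$$F:D^b(\A)\ra D^b(A)\ra D(O)$$
to the unbounded derived category of $O$. It kills $Q$. If $X$ is $x$-free, then $FX$ is a complex of finitely generated free $O$-modules which is exact modulo $s$, so it is exact by Nakayama's lemma. By Lemma \ref{xfree} and \eqref{defect}, $F$ factors through $\Ddef(\A)$.

For the simple $A$-module $k$, the complex $Fk$ has terms $O$ and zero differentials. Let $\alpha,\beta:k\to k[1]$ be the classes of the extensions
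$$0\to k\to A/Ay\to k\to0,\qquad 0\to k\to A/Ax\to k\to0 .$$
The operator $x-sy$ acts as $x$ on the first middle term and as $-sy$ on the second. So on cohomology $F\alpha$ is multiplication by $\pm1$, and $F\beta$ is multiplication by $\pm s$. As $A/Ay$ is $x$-free, $\alpha$ is invertible in $\Ddef(\A)$. The endomorphism $\theta=\alpha^{-1}\beta$ of $k$ acts on ${\rm H}^0(Fk)=O$ as $\pm s$. Then \eqref{fitting} would give $s^n\in s^{n+1}O$, which is false. \qed

\section{\bf Final Remarks}

\subsection{} The hypothesis of Theorem \ref{main} passes to finite products of algebras. Hence the theorem covers algebras which are neither Gorenstein nor CM-finite. An example is the product of the algebra $A$ of Section 6 with any non-Gorenstein CM-finite algebra.

\subsection{} The algebra $\A$ of Section 6 is not CM-contravariantly finite. Indeed, the proof of Theorem \ref{counter}$(i)$ shows that a given $G\in\GP(\A)$ has $\sHom(M_p,G)=0$ for almost all $p$, whereas $\sHom(M_p,k)\neq0$ for all $p$. So $k$ has no right $\GP(\A)$-approximation.

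This leaves open whether the conclusions of Theorem \ref{main} hold for every CM-contravariantly finite algebra. We have neither proved nor disproved this, even for Gorenstein algebras of self-injective dimension $3$. In our proof, the condition on oversized modules serves only to make the construction in Step 1 terminate.

\end{document}
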